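\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On the birth of the $1:2$ resonance in the exact dynamics of bistable oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The birth of the $1:2$ resonance in forced twin-well oscillators is investigated without truncating the harmonics. Kyzio\l\ and Okni\'nski linked it to isolated points of an approximate amplitude-frequency function. We prove this link for the effective equation itself, at any damping $h>0$ and for all but countably many values of its two remaining parameters. For small $h$ we construct isolated points of both kinds, with and without period doubling. We show that their number is unbounded as $h\to0$ and that they lie in the chaotic regime. One of them gives the least forcing, over all frequencies, which sustains a cross-well $1:2$ motion. For the Duffing equation this forcing is asymptotic to $0.0824\ldots h\ln(1/h)$. The small-damping results hold for all even resonances and for the exact equation of two coupled oscillators.
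\end{abstract}

\section{Introduction}

Kyzio\l\ and Okni\'nski have recently argued that the $1:2$ resonance of a twin-well oscillator is born at isolated singular points of an amplitude-frequency implicit function \cite{KO}; see also \cite{KO26}. Points with amplitude $A=0$ signal period doubling, while points with $A\neq0$ signal a detached branch (an isola). Their function is a Krylov-Bogoliubov-Mitropolsky (KBM) approximation, which matches computed solutions only qualitatively. The birth of the detached branch out of chaos is a numerical observation, and the extension to coupled oscillators is left as an expectation. This work addresses all three points with proofs.

Rigorous results on subharmonics mostly concern weak perturbations of a fixed free oscillation. They cover period doubling near the bottom of a well \cite{HH}, subharmonic saddle-node bifurcations \cite{GH}, and the birth of isolas \cite{CH}. For cross-well resonances of even order the forcing drops out of the first Melnikov function. Higher-order theory \cite{GBD,CG} then applies at a fixed frequency, but it does not give the minimum of the forcing over frequencies. Approximate and numerical studies of subharmonic isolas of Duffing oscillators include \cite{VK,MDW}.

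The births constructed below occur at frequencies of order $1/\ln(1/h)$, on orbits which approach the separatrix as $h\to0$. Our tool is the separatrix map \cite{ZF}, justified by a variant of Lin's method \cite{Lin}. Related reductions for multi-pulse homoclinic orbits are given in \cite{RK,CKT}. The importance of logarithmically small frequencies was recognized by Soskin and coworkers for the width of the Hamiltonian chaotic layer \cite{SM}. These tools are known; to our knowledge, Theorems \ref{T1}--\ref{T3} are new.

The mechanical model is a linear oscillator carrying a bistable absorber,
\begin{equation}
\left.
\begin{array}{l}
m_1\ddot x_1+\nu_1\dot x_1+\alpha_1x_1+Q=f\cos(\omega t),\qquad m_2\ddot x_2=Q,\\
Q=-\nu_e\dot y+\alpha_ey-\gamma_ey^3,\qquad y=x_2-x_1 .
\end{array}\right\}
\label{model}
\end{equation}

\section{The exact equation, the effective equation and the Duffing equation}

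Eliminating $x_1$ and using the nondimensional quantities of \cite{KO}, one obtains for the rescaled relative displacement $z(\tau)$
\begin{equation}
(D^2+HD+a)(z''+hz'-z+z^3)+\kappa(HD+a)z''=\gamma\Omega^2\cos\Omega\tau ,
\label{fourth}
\end{equation}
where $D=d/d\tau$ and $\kappa=m_2/m_1$. For $a,H>0$ the first factor can be inverted on bounded functions. After a shift of time, bounded solutions of (\ref{fourth}) are those of
\begin{equation}
z''+\mathcal Bz'-z+z^3=-\Gamma\sin\Omega\tau ,
\label{main}
\end{equation}
where
\[
\Gamma=\gamma\Phi(\Omega),\quad
\Phi(\Omega)=\frac{\Omega^2}{\sqrt{(\Omega^2-a)^2+H^2\Omega^2}},\quad
\mathcal B=h+\kappa\frac{D(HD+a)}{D^2+HD+a}.
\]
The operator $\mathcal B$ is a constant plus a convolution with an exponentially decaying kernel. The real part of its symbol is $h+\kappa H\Phi^2\geq h$.

For $\kappa=0$, Eq. (\ref{main}) is the effective equation of \cite{KO}, and for $\kappa=a=H=0$ it is the Duffing equation. We assume that $a,H>0$ if $\kappa>0$. If $\kappa=0$, we assume only that $H\geq0$ and that $H>0$ or $a\leq0$, so that $\Phi$ is bounded. As $\Omega\to0$, we have $\Phi=b^{-1}\Omega^{p-1}(1+O(\Omega^2))$ with
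\[
(p,b)=(1,1)\ \text{ if }a=H=0,\qquad (2,H)\ \text{ if }a=0<H,\qquad (3,|a|)\ \text{ if }a\neq0 .
\]

Let $n\geq2$ be even. A \emph{$1:n$ solution} has minimal period $\Theta=2\pi n/\Omega$. It is \emph{cross-well} if it takes both values $\pm1$. Its amplitude is
\[
A=|\hat z|,\qquad \hat z=\frac2\Theta\int_0^\Theta z(\tau)e^{-i\Omega\tau/n}d\tau ,
\]
which for $n=2$ is the amplitude used in \cite{KO}. Solutions occur in mirror pairs $z(\tau)$, $-z(\tau+\pi/\Omega)$.

\section{Asymptotic solution of Eq. (\ref{main}) near the separatrix}

We fix $a$, $H$, $n$ and $\Lambda\geq0$, and let $h\to0$ with $0\leq\kappa\leq\Lambda h$. The letters $c,C$ denote positive constants independent of $h$ and $\kappa$.

The free oscillator has the homoclinic pulses $\pm q$, where $q=\sqrt2\sech\tau$. The Fourier transform of $q$ is $\sqrt2\pi\sech(\pi\omega/2)$. By Parseval's identity one pulse dissipates the energy $\int q'\mathcal Bq'\,d\tau=\frac43\bar h$, where
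\begin{equation}
\bar h=h+\frac{3\pi}4\kappa H\int_{-\infty}^{\infty}\omega^2\Phi(\omega)^2\sech^2\frac{\pi\omega}2\,d\omega .
\label{hbar}
\end{equation}
We put
\[
L=\ln\frac{12}{\bar h},\qquad w=\Omega L,\qquad
\mu=\frac{3\sqrt2\pi}{4\bar h}\,\Gamma\Omega\sech\frac{\pi\Omega}2,\qquad
\gamma_0=\frac{2\sqrt2\,b}{3\pi}\,\bar hL^p .
\]
Thus $\mu=1$ is the Melnikov threshold for homoclinic chaos, and for small $\Omega$
\begin{equation}
\gamma/\gamma_0=\mu w^{-p}\left(1+O(\Omega^2)\right).
\label{gam}
\end{equation}

Consider $N$ pulses per period, with signs $\sigma_j=\sigma_{j+N}=\pm1$ and increasing times $\tau_j$, where $\tau_{j+N}=\tau_j+\Theta$. Define
\[
T_j=\tau_{j+1}-\tau_j,\quad \phi_j=\Omega\tau_j,\quad
e_j=-\sigma_j\sigma_{j+1}e^{L-T_j},\quad
\varepsilon=h+\Gamma+\max_je^{-T_j},
\]
and let $Z=\sigma_jq(\tau-\tau_j)+\sigma_{j+1}q(\tau-\tau_{j+1})$ on $(\tau_j,\tau_{j+1})$. In the next lemma functions may jump at the points $\tau_j$, and derivatives are taken piecewise.

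\begin{lemma}\label{L1}
There are $r_0,\varepsilon_0>0$, independent of $N$ and $\Omega$, such that the following holds for $\varepsilon\leq\varepsilon_0$.

(i) Exactly one $\Theta$-periodic function $z$ with $|z-Z|+|z'-Z'|\leq r_0$ solves (\ref{main}) between the pulses and satisfies $z'(\tau_j\pm0)=0$. It is a true solution if and only if all its jumps vanish.

(ii) If $\varepsilon\leq h^{3/4}$, the jump at $\tau_j$ equals $\frac{2\sqrt2}{3}\bar h\sigma_jJ_j$, where
\begin{equation}
J_j=e_j-e_{j-1}+1-\mu\sigma_j\cos\phi_j+O(h^c).
\label{J}
\end{equation}
Moreover,
\begin{equation}
\hat z=\frac{\sqrt2\,\Omega}n\sech\frac{\pi\Omega}{2n}\sum_{j=1}^N\sigma_je^{-i\phi_j/n}+O(h^c).
\label{amp}
\end{equation}

(iii) If also $N$ and $\mu$ are bounded and $T_j=O(L)$, the remainders are $O(h^c)$ together with their derivatives up to order four in $(T_1,\dots,T_N,\phi_1,\mu)$. The statements about the jump hold also for a single pulse on the whole line, with $e_0=e_1=0$ and $w$, $1/w$ bounded.

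(iv) Suppose that all $J_j=0$ and that the matrix $(\partial J_j/\partial\tau_k)$ is regular. Then the variational equation has no nonzero $\Theta$-periodic solution, or, for a single pulse on the line, no nonzero bounded solution.
\end{lemma}

The proof is given in Appendix \ref{A}. The equations $J_j=0$ replace the KBM equations.

\section{Singular points of the exact implicit function}

We first consider arbitrary damping, with $\kappa=0$ and $n=2$. Let $P$ be the map which advances $(z,z')$ by one forcing period; it is analytic in $(\Omega,\Gamma,z,z')$. Let $S$ be the closure, in $(0,\infty)^2\times\mathbb R^2$, of the set
\[
\{(\Omega,\Gamma,u):P^2u=u\neq Pu\}.
\]
A \emph{birth point} is a non-isolated point of $S$ at which $\gamma=\Gamma/\Phi(\Omega)$, restricted to $S$, has a local minimum or maximum. Both directions of change of $\gamma$ are thus allowed.

\begin{theorem}\label{T1}
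Let $h>0$ be arbitrary. For all $(a,H)$ outside a countable set, every birth point is an isolated point of the exact response set $S\cap\{\gamma=\mathrm{const}\}$. It is either a $1:1$ solution with multiplier $-1$, or a $1:2$ solution with multiplier $1$.
\end{theorem}

\begin{proof}
We first show, following \cite{NS}, that $P^2$ has finitely many fixed points for given $\Omega,\Gamma$. For a periodic solution the energy balance bounds $\int z'^2$, and $z^3-z$ has zero mean. Hence the fixed points form a compact set. Since $\det DP^2=e^{-h\Theta}\neq1$, the matrix $DP^2-I$ has rank at least one. By analyticity, the fixed set is locally a point or a regular arc. If it were infinite, it would contain a closed curve. The interior of this curve would be invariant, contradicting the contraction of area.

The set $S$ is semianalytic and does not depend on $(a,H)$. It is a countable union of connected analytic manifolds on each of which the projection to $(\Omega,\Gamma)$ has constant rank \cite{BM}. The fibres are finite, so the projection is an immersion on each manifold. The two-dimensional manifolds project onto open sets and contain no local extrema of $\gamma$.

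Suppose that a birth point is not isolated in its level set. By the curve selection lemma the level set contains an arc starting at this point, and near the point the arc consists of local extrema. Uncountably many of them lie on a single one-dimensional manifold. Therefore
\[
\Gamma^2\left[\Omega^4+(H^2-2a)\Omega^2+a^2\right]=\gamma^2\Omega^4
\]
on the whole of that manifold, with $\gamma$ constant and $\Omega$ nonconstant. This identity determines $a^2$ and $H^2-2a$. Each manifold thus excludes at most two pairs $(a,H)$.

If $Pu=u$ at the birth point, it is a limit of pairs $u_k\neq v_k$ exchanged by $P$. A limit of $(u_k-v_k)/|u_k-v_k|$ is an eigenvector of $DP$ with eigenvalue $-1$. If $Pu\neq u$, then $DP^2$ has the eigenvalue $1$, since otherwise $S$ would be locally a graph over $(\Omega,\Gamma)$.
\end{proof}

For small damping we obtain more. We speak of a \emph{nondegenerate isolated point} if the closure of the set of $1:n$ solutions is locally a smooth surface with coordinates $(\Omega,A)$, given by
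\[
F(\Omega,A;\gamma)\equiv G(\Omega,A)-\gamma=0,
\]
and $G$ has a critical point with positive definite Hessian. Near $A=0$ the amplitude is taken with a sign. At such a point
\[
F=F_\Omega=F_A=0,\qquad F_{\Omega\Omega}F_{AA}-F_{\Omega A}^2>0 .
\]
These are the conditions of \cite{KO}, now imposed on an exact function. As $\gamma$ increases, a closed response curve grows from the point. We shall find such points with the following observation.

\begin{lemma}\label{L2}
Let $\Psi=U_L(s)+L^{-1}V_L(s,\xi)$, where $U_L\to U$ and $V_L\to V$ in $C^2$ on a closed rectangle as $L\to\infty$. Suppose that $U''>0$, $V_{\xi\xi}>0$, and that $U'=V_\xi=0$ at an interior point. Then for large $L$ the function $\Psi$ has a unique minimum point. It is nondegenerate and tends to that interior point.
\end{lemma}

\begin{proof}
We have $\Psi_{ss}=U''+o(1)$, and the Hessian determinant is $L^{-1}(U''V_{\xi\xi}+o(1))$. So $\Psi$ is strictly convex. The map $(\Psi_s,L\Psi_\xi)$ tends in $C^1$ to $(U',V_\xi)$, whose zero is regular and therefore persists.
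\end{proof}

\section{Birth of $1:2$ and higher even resonances}

Let $s_*$ be the root of $\tan s=-s/p$ in $\left(\frac{(n-1)\pi}2,\frac{n\pi}2\right)$, and put $m_*=(2s_*)^p|\sin s_*|$. For $N\geq3$ put
\[
t_N(w)=(N-1)\cot\frac{(N-1)w}2-N\cot\frac{Nw}2,\qquad
C_N=\min_{0<w<2\pi/N}\frac{\sqrt{1+t_N(w)^2}}{w^p}.
\]
We show below that the minimum is attained at a single point $w_N$.

\begin{theorem}\label{T2}
Fix $N_0\geq3$. For all sufficiently small $h$ and $0\leq\kappa\leq\Lambda h$, the $1:n$ resonance of Eq. (\ref{main}) is born at the following nondegenerate isolated points.

(a) A cross-well point with $A\neq0$, at $\Omega\sim2s_*/L$ and
\[
\gamma=\gamma_\times=\frac{\gamma_0}{m_*}\left[1+\frac p{2L}\left(\ln L+1+\ln\frac{s_*^2}{p^3}\right)+o\left(\frac1L\right)\right].
\]

(b) A point with $A=0$, where an in-well solution of period $\Theta/2$ doubles its period, at $\Omega\sim\pi n/L$ and
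\[
\gamma=\frac{\gamma_0}{(\pi n)^p}\left[1+\frac p{2L}\left(3\ln L+1-\ln\frac{p\pi^2n^2}{16}\right)+o\left(\frac1L\right)\right].
\]

(c) For each $N=3,\dots,N_0$, an in-well point with $N$ pulses and $A\neq0$, at $\Omega\sim w_N/L$ and $\gamma\sim C_N\gamma_0$. The constants $C_N$ increase strictly with $N$.

At each of these points the period map has a transverse homoclinic orbit, and hence a horseshoe. If $\kappa=0$, the isolas born in (a) and (c) contain asymptotically stable solutions.
\end{theorem}

\begin{theorem}\label{T3}
For sufficiently small $h$, $0\leq\kappa\leq\Lambda h$ and $0<\gamma<\gamma_\times$, Eq. (\ref{main}) has no cross-well $1:n$ solution at any frequency $\Omega>0$. For $\gamma=\gamma_\times$ the only such solutions, up to shifts by the forcing period, are the solution in (a) and its mirror image.
\end{theorem}

By the uniqueness in Lemma \ref{L1}, every $\Theta$-periodic solution close to one constructed below is obtained from nearby pulse times. It therefore suffices to study the equations $J_j=0$. In Sections \ref{Sa}--\ref{Sc} all expansions hold in $C^2$, by Lemma \ref{L1}(iii).

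\subsection{The cross-well resonance}\label{Sa}

Take $N=2$, $\sigma_1=1$, $\sigma_2=-1$, and write $T_1=\ell$ and $\phi_{1,2}=\vartheta\mp s$, so that $\Omega=2s/\ell$. The sum and the difference of the two equations give
\begin{equation}
\mu\sin\vartheta\sin s=1+O(h^c),\qquad
\mu\cos\vartheta\cos s=e_1-e_2+O(h^c).
\label{two}
\end{equation}
Let $s$ be near $s_*$, and let $\ell=L+\frac12\ln L+\xi$ with $\xi$ bounded. Then $T_2=\ell(\pi n-s)/s\geq(1+c)L$, so $e_2=O(h^c)$. By the contraction principle, Eqs. (\ref{two}) determine $(\mu\cos\vartheta,\mu\sin\vartheta)$ as a smooth function of $(s,\xi)$. Eq. (\ref{gam}) now yields
\begin{equation}
\ln\frac\gamma{\gamma_0}=U(s)+p\ln\frac\ell L+\frac12\ln\left(1+e^{2(L-\ell)}\tan^2s\right)+O(L^{-2}),
\label{cross}
\end{equation}
where $U=-\ln\left((2s)^p|\sin s|\right)$.

Apart from the constant $p\ln L/(2L)$, this has the form required in Lemma \ref{L2}, with
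\[
V=p\xi+\tfrac12e^{-2\xi}\tan^2s .
\]
Indeed, $U''=p/s^2+1/\sin^2s>0$ and $U'(s_*)=0$, while $V_\xi(s_*,\xi)=0$ for $e^{2\xi}=s_*^2/p^3$. Evaluating (\ref{cross}) at the minimum gives $\gamma_\times$. We also find $\mu\to1/|\sin s_*|>1$.

The variables $(\Omega,s)$ are coordinates on the surface. By (\ref{amp}),
\[
A=\frac{2\sqrt2\,\Omega}n\sech\frac{\pi\Omega}{2n}\,\sin\frac sn+O(h^c),\qquad 0<\frac sn<\frac\pi2 .
\]
Hence $A\neq0$, and $(\Omega,A)$ are coordinates too. There is only one positive pulse in the time $\Theta$, so this period is minimal. This proves (a).

\subsection{Period doubling}\label{Sb}

Take $N=2$, $\sigma_1=\sigma_2=1$ and $T_{1,2}=\ell\pm d$, so that $\Omega=\pi n/\ell$. Write $\phi_1=\vartheta-\Omega d/2$ and $\phi_2=\vartheta+\Omega d/2+\pi n$.

The time shift by $\Theta/2$ replaces $d$ by $-d$ and exchanges the two equations. Thus $J_1+J_2$ is exactly even in $d$, and $J_1-J_2$ is exactly odd. Solutions with $d=0$ have period $\Theta/2$, and those with $d\neq0$ have minimal period $\Theta$. Dividing the odd equation by $d$, we obtain
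\[
\mu\cos\vartheta=\frac1{\cos(\Omega d/2)}+O(h^c),\qquad
\mu\sin\vartheta=\frac{2e^{L-\ell}\sinh d}{\sin(\Omega d/2)}+O(h^c).
\]
Put $\ell=L+\frac32\ln L+\xi$, with $\xi$ and $d$ bounded. These equations determine $\mu$ and $\vartheta$ as smooth functions of $(\xi,d)$, even in $d$, and
\[
\ln\frac{(\pi n)^p\gamma}{\gamma_0}=\frac{3p\ln L}{2L}
+\frac1L\left[p\xi+\frac{8e^{-2\xi}}{\pi^2n^2}\left(\frac{\sinh d}d\right)^2+o(1)\right].
\]
The limit of the bracket has a minimum at $d=0$, $e^{-2\xi}=p\pi^2n^2/16$, with Hessian $\mathrm{diag}(2p,\,p/3)$. This minimum persists, and by evenness it stays on $d=0$. We obtain the stated value of $\gamma$, and $\mu=1+p/(2L)+o(1/L)$.

The coefficient $\hat z$ is odd in $d$. By (\ref{amp}), $|\hat z/d|\sim\sqrt2\,\Omega^2/n^2$. Thus the signed amplitude $A=d\,|\hat z/d|$ and the frequency $\Omega$ are coordinates. This proves (b).

\subsection{Resonances with many pulses}\label{Sc}

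Take $N\geq3$ and all $\sigma_j=1$, and write $x_j=e^{L-T_j}$ and $\mu=1/\cos\delta$. Let $w$ lie in a compact subinterval of $(0,2\pi/N)$. Let $T_1-L,\dots,T_{N-2}-L$ be bounded, and let $T_{N-1}=L+\ln L+\xi$ with $\xi$ bounded. The remaining gap satisfies $T_N\geq3L$, so $x_N$ is negligible. This long gap also makes the period $\Theta$ minimal.

Up to errors $O(h^c)$, the equations $J_j=0$ are equivalent to
\begin{equation}
\mu\cos\phi_N=1+\epsilon_1,\quad
\sum_{i=1}^N(\mu\cos\phi_i-1)=0,\quad
x_j=\sum_{i=1}^j(1-\mu\cos\phi_i),
\label{many}
\end{equation}
where $1\leq j\leq N-2$. For $i<N$ the phases are
\[
\phi_i=\phi_N-(N-i)w-\epsilon_2-\epsilon_3\sum_{k=i}^{N-2}(T_k-L),
\]
and
\[
\epsilon_1=e^{-\xi}/L,\qquad \epsilon_2=w(\ln L+\xi)/L,\qquad \epsilon_3=w/L .
\]

We first set $\epsilon_1=\epsilon_2=\epsilon_3=0$ and take $\phi_N=\delta$. The second equation in (\ref{many}) becomes
\[
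W\tan\delta=\sum_{k=1}^{N-1}(1-\cos kw),\qquad W=\sum_{k=1}^{N-1}\sin kw>0 .
\]
Summation gives $\tan\delta=t_N(w)$, and we take $0<\delta<\pi/2$.

The phases $\phi_1<\dots<\phi_{N-1}$ lie in $(\delta-2\pi,\delta)$. On this interval $\mu\cos\phi-1$ is negative below $-\delta$ and positive above it. Its values at these phases sum to zero, and at most one of them vanishes. Therefore $\phi_1<-\delta$, and the partial sums $x_1,\dots,x_{N-2}$ are positive, as required. The mean phase $(\phi_1+\delta)/2$ lies in $(-\pi,0)$, so
\begin{equation}
\sum_{i<N}\sin\phi_i<\sum_{i\leq N}\sin\phi_i
=\frac{\sin(Nw/2)}{\sin(w/2)}\sin\frac{\phi_1+\delta}2<0 .
\label{signs}
\end{equation}

In the unknowns $\phi_N-\delta$, $\tan\delta$, $T_1,\dots,T_{N-2}$, the Jacobian of (\ref{many}) is triangular with nonzero diagonal. The implicit function theorem gives
\[
\ln\mu=\tfrac12\ln\left(1+t_N^2\right)+\sum_{k=1}^3\beta_k(w)\epsilon_k+O\left(L^{-2}\ln^2L\right).
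\]
To first order in $\epsilon_1,\epsilon_2$ we have $\phi_N=\delta-\epsilon_1\cot\delta$, and $\tan\delta$ changes by
\[
-\frac\mu W\Big(\epsilon_1\cot\delta\sum_{i\leq N}\sin\phi_i+\epsilon_2\sum_{i<N}\sin\phi_i\Big).
\]
Hence $\beta_1,\beta_2>0$, by (\ref{signs}). The function $\ln(\gamma/\gamma_0)$ has the form required in Lemma \ref{L2}, with $w$ in place of $s$ and
\[
U=\tfrac12\ln\left(1+t_N^2\right)-p\ln w,\qquad
V=\beta_1e^{-\xi}+\beta_2w\xi+\beta_3w .
\]
The term $\beta_2w\ln L/L$ is included in $U_L$. Clearly $V$ is strictly convex in $\xi$ and has a minimum.

It remains to examine $U$. Since $x\cot x=1-\sum_{k\geq1}c_kx^{2k}$ with $c_k>0$, we have
\[
t_N(w)=\sum_{k\geq1}c_k\left(N^{2k}-(N-1)^{2k}\right)(w/2)^{2k-1}.
\]
Thus $1+t_N^2$ is a sum of exponentials of $\ln w$ with positive coefficients, and $U$ has a positive second derivative in $\ln w$. Also $U\to\infty$ at both ends of $(0,2\pi/N)$. So $U$ has a unique minimum point $w_N$, which is nondegenerate, and Lemma \ref{L2} applies near it. The series also shows that $t_{N+1}>t_N$, whence $C_{N+1}>C_N$. At the minimum, $\mu\to(1+t_N(w_N)^2)^{1/2}>1$.

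Finally, the sum in (\ref{amp}) has a nonzero limit, because $0<Nw/n<\pi$. At fixed $w$ we have $\partial_\xi T_k=O(1/L)$ for $k\leq N-2$, and therefore
\[
\partial_\xi\Big|\sum_je^{-i\phi_j/n}\Big|^2=-\frac{2w}{nL}\Big(\sum_{k=1}^{N-1}\sin\frac{kw}n+o(1)\Big)\neq0 .
\]
Hence $A\neq0$ and $(\Omega,A)$ are coordinates. This proves (c).

\subsection{Chaos and stability}

In all three cases $\mu\geq1+c/L$. For a single pulse on the line, the function $J=1-\mu\cos\phi+O(h^c)$ therefore has a simple zero. The corresponding solution stays near the origin for large $|\tau|$, so it is homoclinic to the small hyperbolic periodic solution.

By Lemma \ref{L1}(iv), its variational equation has no nonzero bounded solution. This is equivalent to transversality \cite{Palmer}, and the Smale-Birkhoff theorem gives a horseshoe.

Now let $\kappa=0$ and consider (a) or (c). At the birth point the multipliers are $1$ and $e^{-h\Theta}$. At the birth frequency and slightly larger $\gamma$ there are two nearby solutions, both with $G_A\neq0$. The equations $J_j=0$ define the surface regularly, so $(\partial J_j/\partial\tau_k)$ is regular at these solutions. By Lemma \ref{L1}(iv), neither has the multiplier $1$.

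The two solutions disappear as $\gamma$ decreases, so their fixed point indices are opposite. The one with index $+1$ has both multipliers in $(0,1)$. This completes the proof of Theorem \ref{T2}.

\subsection{The least forcing for cross-well motion}

To prove Theorem \ref{T3} we must exclude all other frequencies and amplitudes. The following lemma is proved in Appendix \ref{B}.

\begin{lemma}\label{L3}
Fix $0<\eta<1/5$. For small $h$, $\Gamma\leq hL^4$ and any $\Omega>0$, every cross-well $1:n$ solution is one of the solutions of Lemma \ref{L1}, with $\varepsilon=O(h^{1-\eta})$.
\end{lemma}

The function $(2s)^p|\sin s|$ attains its maximum $m_*$ on $[0,n\pi/2]$ only at $s_*$, and $m_*>((n-1)\pi)^p$. Choose $\eta$ so small that
\[
m_*>\left(\frac{(n-1)\pi}{1-\eta}\right)^p .
\]

Consider any sequence of cross-well $1:n$ solutions with $h\to0$ and $\gamma\leq\gamma_\times$. It suffices to show that a subsequence consists of the solutions in (a) or their mirror images. Since $\Phi$ is bounded, Lemma \ref{L3} applies and gives $T_j\geq(1-\eta)L-O(1)$. Using this bound, the sum of the equations $J_j=0$, and (\ref{gam}), we get
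\begin{equation}
w\leq\frac{2\pi n+o(1)}{(1-\eta)N},\qquad
\frac{1-o(1)}\mu\leq\frac1N\Big|\sum_j\sigma_je^{i\phi_j}\Big|\leq1,\qquad
\frac{w^p}\mu\geq m_*-o(1).
\label{ineq}
\end{equation}
Thus $N$, $\mu$, $w$ and $1/w$ are bounded. We may assume that $N$ and the signs are constant and that $\mu$, $w$ and all $\Omega T_j$ converge. Both signs occur, so $N\geq2$. The choice of $\eta$ excludes $2n/N\leq n-1$. Only $N=2$ and the case $n=2$, $N=3$ remain.

\emph{The case $n=2$, $N=3$.} Two of the $e_j$ are positive and one is negative. Their differences are bounded by (\ref{J}), so they are bounded, and $T_j\geq L-O(1)$.

Pass to the limit. Then $\Omega T_j\geq w$, and (\ref{ineq}) gives $w=\pi+d$ with $0<d\leq\pi/3$. Let $\pi+\alpha_1$ and $\pi+\alpha_2$ be the phase gaps across which the sign changes. The three gaps sum to $4\pi$, so $\alpha_1,\alpha_2\geq d$ and $\alpha_1+\alpha_2\leq\pi$. Consequently
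\[
\Big|\sum_j\sigma_je^{i\phi_j}\Big|^2=3+2\cos\alpha_1+2\cos\alpha_2+2\cos(\alpha_1+\alpha_2)\leq(1+2\cos d)^2 .
\]
But $(1+2\cos d)/3<\cos(d/2)=\sin(w/2)$. Therefore $w^p/\mu<w^p\sin(w/2)\leq m_*$, contradicting (\ref{ineq}).

\emph{The case $N=2$.} After relabelling, and passing to the mirror image if necessary, we have $\sigma_1=1$ and $\ell=T_1\leq T_2$. Thus $0<s\leq n\pi/2$.

Since $\mu$ is bounded, (\ref{two}) keeps $s$ away from $n\pi/2$. Hence $T_2-T_1\geq cL$ and $e_2=O(h^c)e_1$. The second equation in (\ref{two}) now shows that $e_1$ is bounded, so $\ell\geq L-O(1)$. From (\ref{two}) and (\ref{ineq}),
\[
m_*-o(1)\leq w^p/\mu\leq(L/\ell)^p(2s)^p|\sin s|+o(1).
\]
It follows that $s\to s_*$ and $\ell/L\to1$, and that (\ref{cross}) holds.

Write $\ell=L+\frac12\ln L+\xi$. Since $U(s)\geq U(s_*)$ and $e_1$ is bounded, the inequality $\gamma\leq\gamma_\times$ gives
\[
p\xi(1+o(1))+ce^{-2\xi}\leq C .
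\]
Thus $\xi$ is bounded. The solution lies in a rectangle of Section \ref{Sa}, on which $\gamma$ has the unique minimum point (a). This proves Theorem \ref{T3}.

\section{Examples of birth of $1:2$ resonances}

\subsection{The Duffing equation}

Here $p=b=1$, $\bar h=h$ and $s_*\approx2.029$. The cross-well $1:2$ resonance is born at
\[
\gamma_\times\sim\frac{\sqrt2\,h\ln(1/h)}{3\pi s_*\sin s_*}\approx0.0825\,h\ln\frac1h,\qquad
\Omega\sim\frac{2s_*}{\ln(1/h)} .
\]
In the limit this forcing is $1/\sin s_*\approx1.115$ times the Melnikov threshold at the same frequency. The period-doubling point (b) lies at $\gamma\sim\sqrt2\,h\ln(1/h)/(3\pi^2)$ and $\Omega\sim2\pi/\ln(1/h)$.

The KBM condition for singular points with $A=0$, Eq. (14a) of \cite{KO}, has no root tending to $\Omega=0$ as $h\to0$. It therefore misses the point (b).

More generally, harmonic balance with a fixed set of harmonics defines a semialgebraic family of response sets. The strict local extrema of $\gamma$ on such a set are countable and semialgebraic. Their number is thus finite and bounded independently of $h$ \cite{BCR}. By Theorem \ref{T2}(c), no such truncation reproduces all births as $h\to0$.

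\subsection{The effective equation and coupled oscillators}

For $a\neq0$ we have $p=3$ and $s_*\approx2.456$. To leading order,
\[
\gamma_\times\approx0.0040\,|a|\,\bar h\ln^3(1/\bar h),\qquad \mu\approx1.58 .
\]
For $a,H>0$ all the births of Theorem \ref{T2} occur in the full model (\ref{model}). The term neglected in the effective equation replaces $h$ by the larger damping (\ref{hbar}). Within the range $\kappa\leq\Lambda h$, the effective equation therefore gives asymptotically correct birth amplitudes if and only if $\kappa/h\to0$.

\section{Conclusions}

We have shown that the relation between isolated points and the birth of the $1:2$ resonance is a property of the differential equation itself. It holds for the effective equation at any damping, outside a countable set of pairs $(a,H)$.

For small damping no parameters $(a,H)$ need to be excluded, and the coupled system is covered as well. Both kinds of isolated points exist, their positions are given by asymptotically exact formulae, and their number is unbounded as $h\to0$. All the points constructed lie in the presence of a horseshoe. The point (a) is the first appearance of cross-well $1:2$ motion over all frequencies.

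The births in Theorem \ref{T2} occur for increasing $\gamma$ and small $h$. The examples in \cite{KO} occur for decreasing $\gamma$ at $h=0.7$. Theorem \ref{T1} covers that direction and damping, but we have neither verified those particular points nor identified the exceptional set. We also do not claim that the horseshoes belong to chaotic attractors.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{L1}}\label{A}

Consider one gap and shift it to $[0,T]$. Write $Z=\sigma q_1+\sigma'q_2$, with $q_1=q(\tau)$ and $q_2=q(\tau-T)$. Let $g=-\mathcal Bz'-\Gamma\sin(\Omega\tau+\phi_j)$. Then $u=z-Z$ must satisfy
\begin{equation}
u''-u+3Z^2u=g-3\sigma'q_1^2q_2-3\sigma q_1q_2^2-3Zu^2-u^3,
\label{u}
\end{equation}
with $u'=-Z'=O(e^{-T})$ at both ends. Note that $q_1q_2\leq8e^{-T}$.

The Neumann problem for the left side of (\ref{u}) has an inverse $C^0\times\mathbb R^2\to C^2$ which is bounded uniformly for large $T$. Otherwise there would be functions with $\max|u|=1$ whose data tend to zero as $T\to\infty$. By the maximum principle their maxima stay within a bounded distance of an end. A limit is then a nonzero bounded solution of $u''-u+3q^2u=0$ on a half-line, with $u'(0)=0$. But the bounded solutions are multiples of $q'$, and $q''(0)=-\sqrt2\neq0$. The same fact gives invertibility on a half-line.

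The gaps are coupled only through $\mathcal B$, whose norm on bounded functions is $O(h)$. The contraction principle, applied to all gaps together in the supremum norm, proves (i) and gives $\|u\|_{C^1}=O(\varepsilon)$.

Multiply (\ref{u}) by $q_1'$ and integrate over $[0,T]$. The left side gives $-\sqrt2u(0)+O(\varepsilon^2)$. On the right we use
\[
q_2=2\sqrt2e^{\tau-T}+O\left(e^{3(\tau-T)}\right),\qquad
\int_0^\infty(q^3)'e^\tau d\tau=-5\sqrt2 ,
\]
and obtain $\int_0^\infty q'g\,d\tau+20\sigma'e^{-T}+O(\varepsilon^{3/2})$. Since $z(+0)=\sigma\sqrt2+\sigma'q(T)+u(0)$, it follows that
\begin{equation}
\sqrt2\left(z(+0)-\sigma_j\sqrt2\right)=-16\sigma_{j+1}e^{-T_j}-\int_0^\infty q'g\,d\tau+O(\varepsilon^{3/2}).
\label{half}
\end{equation}
By reflection, the same formula holds for $z(-0)$, with the right side $-16\sigma_{j-1}e^{-T_{j-1}}+\int_{-\infty}^0q'g\,d\tau+O(\varepsilon^{3/2})$.

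The difference $z'-\sigma_jq'$ is bounded, and it is $O(\varepsilon^{1/2})$ for $|\tau|\leq\frac12\ln(1/\varepsilon)$. Both $q'$ and the kernel of $\mathcal B$ decay exponentially. Hence
\[
\sigma_j\int_{-\infty}^\infty q'g\,d\tau=\tfrac43\bar h\left(\mu\sigma_j\cos\phi_j-1\right)+O(h\varepsilon^c).
\]
Subtracting the two one-sided formulae gives (\ref{J}), because $\varepsilon^{3/2}/h\leq h^{1/8}$. Formula (\ref{amp}) follows from $z=\sum_j\sigma_jq(\tau-\tau_j)+O(\varepsilon)$. This proves (ii).

For (iii), let the parameters vary in a unit box, and map each gap affinely onto a fixed reference interval. The derivatives of order $k$ of the resulting fixed point equation are bounded by a power of $L$, and its linearization has a uniformly bounded inverse. Thus each remainder $\mathcal R$ in (\ref{J}), (\ref{amp}) satisfies $\|\mathcal R\|_{C^k}\leq h^{-1}L^{M_k}$ for some constant $M_k$. The interpolation inequality
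\[
\|\mathcal R\|_{C^4}\leq C\|\mathcal R\|_{C^0}^{1-4/k}\|\mathcal R\|_{C^k}^{4/k},
\]
with $k$ large and fixed, proves the claim with a smaller $c$. For a single pulse on the line the proof is the same, with the terms containing $q_2$ absent.

For (iv), put $z_k=\partial z/\partial\tau_k$. This function solves the variational equation between the pulses. Its jumps are the $\tau_k$-derivatives of the jumps of $z$, and $z_k'(\tau_j\pm0)=-\delta_{jk}z''(\tau_j)$ with $z''(\tau_j)\neq0$.

Given a periodic (or bounded) solution $v$ of the variational equation, choose $\lambda_k$ so that $v-\sum\lambda_kz_k$ has zero derivative at all $\tau_j$. By the invertibility above, this difference vanishes. Since $v$ has no jumps, $(\lambda_k)$ lies in the kernel of $(\partial J_j/\partial\tau_k)$. Hence $v=0$. \qed

\section{Proof of Lemma \ref{L3}}\label{B}

We write $\tilde O(x)$ for a quantity bounded by $CxL^C$, uniformly in $\Omega$. Put
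\[
E=\tfrac12z'^2-\tfrac12z^2+\tfrac14z^4,\qquad M=\max|z|,\qquad
g=-\mathcal Bz'-\Gamma\sin\Omega\tau .
\]

\emph{Energy bounds.} The energy balance over one period gives
\begin{equation}
h\int z'^2d\tau\leq\int z'\mathcal Bz'\,d\tau=\Gamma\Omega\int z\cos\Omega\tau\,d\tau\leq2\pi n\Gamma M .
\label{bal}
\end{equation}
The derivative of $E+\Gamma z\sin\Omega\tau$ is $-z'\mathcal Bz'+\Gamma\Omega z\cos\Omega\tau$. Since $\mathcal B$ has norm $O(h)$ on $L^2$, (\ref{bal}) shows that $E$ varies by at most $C\Gamma M$.

If $M\geq3$, then $E\geq cM^4$ throughout. The passage from $-1$ to $1$ then contributes at least $cM^2$ to $\int z'^2$, and (\ref{bal}) gives $M\leq CL^4$. In all cases, therefore, $z,z',z''$ are $\tilde O(1)$, while $g$ and the variation of $E$ are $\tilde O(h)$.

Also $E\geq0$ at a zero of $z$. So either $E\geq h^{1-\eta}$ throughout, or $|E|\leq2h^{1-\eta}$ throughout.

\emph{The first alternative is impossible.} Define $R>\sqrt2$ by $E=R^4/4-R^2/2$, put $\rho=\ln(R^2-2)$, and introduce an angle $\theta$ by
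\[
z=R\sin\theta,\qquad z'=Rv\cos\theta,\qquad v^2=\tfrac12\left(R^2\sin^2\theta+R^2-2\right).
\]
With $\phi=\Omega\tau$ and $\chi=g\sin\theta/(R^3-R)=\tilde O(h)$, Eq. (\ref{main}) becomes
\begin{equation}
\frac{d\rho}{d\theta}=\frac{2Rg\cos\theta}{(R^2-2)(R^2-1)(1-\chi)},\qquad
\frac{d\phi}{d\theta}=\frac\Omega{v(1-\chi)} .
\label{polar}
\end{equation}
In one period $\theta$ increases by $N\pi$, with $N$ even. We have $|d\rho/dE|\leq1/E$ and $|\partial_\rho\ln v|\leq\frac12$. Hence $\rho$ varies by $\tilde O(h^\eta)$.

Let $R_0$ and $v_0(\theta)$ correspond to one value of $\rho$ on the orbit. Let $\phi_0(\theta)$ have derivative proportional to $1/v_0$, total increment $2\pi n$, and $\phi_0(0)=\phi(0)$. Then $d\phi/d\phi_0=1+\tilde O(h^\eta)$ and $\phi_0(\theta+\pi)=\phi_0(\theta)+2\pi n/N$. A cross-well passage gives $\int z'^2\geq c$, so (\ref{bal}) implies
\[
ch\leq\Gamma\int_{\theta=0}^{N\pi}R_0\sin\theta\cos\phi_0\,d\phi_0+\tilde O(h^{1+\eta}).
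\]
Summing over the $N$ half-turns produces the factor $\sum_{j=0}^{N-1}(-e^{2\pi in/N})^j$, which vanishes unless $2n/N$ is an odd integer. So $2n/N$ is odd. Since $n$ is even, $N$ is divisible by $4$, and $N\leq2n$. In particular $1/\Omega\leq C\int_0^\pi d\theta/v_0=O(L)$.

Now compare $z$ with the solution $\tilde z(\tau)=z(\tau+\Theta/2)$. As $N\pi/2$ is a multiple of $2\pi$, the latter is represented by $\rho(\theta+N\pi/2)$ and $\phi(\theta+N\pi/2)-\pi n$. The differences $\Delta\rho$, $\Delta\phi$ at equal $\theta$ change sign under $\theta\mapsto\theta+N\pi/2$. Each is therefore bounded by the integral of the modulus of its derivative over one period.

Put $X=\max|\Delta\rho|+\max|\Delta\phi|$. At equal $\theta$, the times and the velocities of the two solutions differ by $\tilde O(X)$. Since $z''=\tilde O(1)$, also $\max|z'-\tilde z'|=\tilde O(X)$, and thus $\Delta g=\tilde O(hX)$.

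The first equation in (\ref{polar}) gives $\max|\Delta\rho|=\tilde O(h^\eta X)$. The second, together with $\int\Omega\,d\theta/v_0\leq C$, gives $\max|\Delta\phi|\leq C\max|\Delta\rho|+\tilde O(hX)$. Hence $X=0$ for small $h$. Then $z$ has period $\Theta/2$, a contradiction.

\emph{The second alternative.} Here $E$ and $g$ tend to zero uniformly as $h\to0$. Fix any small $r>0$. By continuous dependence, on a time interval of any fixed length around a point with $|z|\geq r$, the solution is $C^1$-close to a translate of $\pm q$.

Let $\tau_j$ be the critical points of $z$ with $|z|>1$, and let $\sigma_j$ be the signs of $z$ there. The gaps between them tend to infinity. Far from all $\tau_j$ we have $|z|<r$, and $z'$ is small because $E$ is small. Thus $z-Z\to0$ uniformly in $C^1$, and $z$ is the function of Lemma \ref{L1}(i).

Finally, (\ref{half}) gives
\[
E(\tau_j)=-16\sigma_j\sigma_{j+1}e^{-T_j}+O\left(h+\Gamma+\varepsilon^{3/2}\right).
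\]
Applied to the shortest gap, this yields $\varepsilon\leq C(h^{1-\eta}+\varepsilon^{3/2})$. Hence $\varepsilon=O(h^{1-\eta})$. \qed

\end{document}
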